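\documentclass{amsart}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Menzin's conjecture for star-shaped curves]{On Menzin's conjecture and bicycle monodromy for star-shaped curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Menzin's conjecture for star-shaped curves in the Euclidean plane, the hyperbolic plane and the sphere, with the sharp constant and the equality case.
This settles in particular the hyperbolic version for all convex curves.
We also prove the conjecture for planar curves that are convex in one direction, and obtain sharp conformal criteria valid for every smooth simple planar curve.
\end{abstract}

\maketitle

\section{Introduction}

A bicycle, or equivalently a hatchet planimeter, is modeled by a geodesic segment of length $\ell$ whose rear end can move only in the direction of the segment.
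Leading the front end once around a closed curve defines a map from initial to final directions, called the monodromy.
In constant curvature it is a M\"obius transformation of the circle \cite{Foote,HPZ}.
It is called hyperbolic if it has exactly two fixed points, in which case there is an attracting closed rear track, and elliptic if it has none.
In this paper we study how the enclosed area determines the type of the monodromy when the front track is not convex.

\subsection{Menzin's conjecture}

In 1906 Menzin \cite{Menzin} conjectured that a simple closed planar curve enclosing an area greater than $\pi\ell^2$ has hyperbolic monodromy.
Levi and Tabachnikov \cite{LT} proved this for convex curves (see also \cite{FLT}), and the non-convex case is listed as open in \cite{BHT}.

Let $M_K$ be the complete simply connected surface of curvature $K\in\{-1,0,1\}$.
Throughout, $\ell>0$, and $\ell<\pi/2$ if $K=1$.
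We write $2\pi\Phi(\ell)$ for the area of a disk of radius $\ell$, so that
\[
\Phi(\ell)=\cosh\ell-1,\quad \ell^2/2,\quad 1-\cos\ell \qquad\text{for } K=-1,\ 0,\ 1.
\]
A closed curve is called star-shaped if it is a Lipschitz polar graph about some point (Definition \ref{def:star}).
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a star-shaped curve in $M_K$ enclosing an area at least $2\pi\Phi(\ell)$.
If $K=1$, assume this for both regions bounded by $\gamma$.
Then the monodromy of $\gamma$ is hyperbolic, unless $\gamma$ is a circle of radius $\ell$.
\end{theorem}

The constant is optimal, since circles of radius less than $\ell$ have elliptic monodromy.

To our knowledge, the earlier results with this constant all assume convexity.
Besides \cite{LT}, Howe, Pancia and Zakharevich \cite{HPZ} treated convex curves on the sphere.
In the hyperbolic plane they needed horocyclic convexity, that is, geodesic curvature at least $1$, and the case of general convex curves was left unresolved.
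Theorem \ref{thm:main} includes that case.
For $C^2$ star-shaped planar curves, Li, Wei, Zhang and Zhou \cite[Theorem 4.9]{LWZZ} showed that there is a single critical length $\ell_*$, with hyperbolic monodromy for $\ell<\ell_*$ and elliptic monodromy for $\ell>\ell_*$.
Theorem \ref{thm:main} gives the optimal lower bound for $\ell_*$ in terms of area.

The proof in \cite{LT} parametrizes a closed rear track by its tangent angle and applies Wirtinger's inequality.
Without convexity the rear track may have inflection points, and this parametrization is lost.
Miura and Okabe \cite{MO} met the same obstacle in the isoperimetric inequality for multiply winding curves.
They overcame it by passing to an open arc in a sector, for which the winding of the closed curve becomes a condition at the endpoints.
We follow their strategy.
As our curve has no symmetry, we produce the arcs by bisecting the area, as in Steiner's classical argument.
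The requirement that the bicycle make a full turn then becomes a free boundary condition for each half.
The main work is a sharp area inequality under this condition (Theorem \ref{thm:sector}).

\subsection{Other non-convex curves}

Our other results concern the Euclidean plane.
Cutting into two arcs also works when the rays are replaced by parallel lines.

\begin{theorem}\label{thm:graph}
Let $y_\pm\in C([x_0,x_1])$ satisfy $y_-<y_+$ in $(x_0,x_1)$.
Suppose that the domain $\{x_0<x<x_1,\ y_-(x)<y<y_+(x)\}$ has rectifiable boundary and area greater than $\pi\ell^2$.
Then its boundary has hyperbolic monodromy.
\end{theorem}

We do not prove an area criterion for arbitrary simple curves.
For these we obtain Menzin's statement with the conformal radius in place of $\sqrt{\text{area}/\pi}$, together with a counterpart in the opposite direction.
For a Jordan domain $\Omega\subset\mathbb{C}$, let $\operatorname{rad}\Omega$ be the maximum of $|\phi'(0)|$ over conformal maps $\phi$ from the unit disk onto $\Omega$.
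Let $\operatorname{cap}\Omega$ be the logarithmic capacity, that is, $|\phi'(\infty)|$ for a conformal map $\phi$ from $\{|\zeta|>1\}$ onto the exterior of $\Omega$ fixing $\infty$.

\begin{theorem}\label{thm:conf}
Let $\Omega$ be a Jordan domain with $C^\infty$ boundary.
The monodromy of $\partial\Omega$ is hyperbolic if $\ell<\operatorname{rad}\Omega$, and elliptic if $\ell>\operatorname{cap}\Omega$.
\end{theorem}

Both bounds are exact for disks.
Bor, Hern\'andez-Lamoneda and Tabachnikov \cite[Theorem 3]{BHT} proved that a convex curve with hyperbolic monodromy has length greater than $2\pi\ell$.
Since $2\pi\operatorname{cap}\Omega$ is at most the length of $\partial\Omega$, and hyperbolicity is an open condition in $\ell$, Theorem \ref{thm:conf} sharpens their result and removes convexity from it.

Section \ref{sec:pre} sets up the bicycle equation.
We prove Theorem \ref{thm:main} in Section \ref{sec:sector}, deferring two computations to the appendices, and Theorems \ref{thm:graph} and \ref{thm:conf} in Section \ref{sec:plane}.

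\section{Preliminaries}\label{sec:pre}

Let $s(x)=\sinh x$, $x$, $\sin x$ for $K=-1,0,1$, and let $c:=s'$.
Then $\Phi'=s$, $c=1-K\Phi$ and $c^2+Ks^2=1$.
Put $R_K:=\infty$ for $K\le0$ and $R_1:=\pi$, and set
\[
\mu:=\frac{c(\ell)}{s(\ell)}>0,\qquad \nu:=\mu^2+K=\frac1{s(\ell)^2},\qquad E_0:=\nu\Phi(\ell)=\frac1{1+c(\ell)}<1.
\]

Let $\gamma$ be the front track, and let $e$ be the unit vector at $\gamma$ such that the rear end is $\exp_\gamma(-\ell e)$.
The velocity of the rear end is the value of a Jacobi field along the bicycle.
Its component along the bicycle is $\langle\gamma',e\rangle$, and its normal component vanishes if and only if
\begin{equation}\label{eq:bike}
\nabla_{\gamma'}e=\mu\,(\gamma'-\langle\gamma',e\rangle e).
\end{equation}
This is the bicycle equation.

\begin{definition}\label{def:star}
A closed curve is \emph{star-shaped} if, in geodesic polar coordinates $(\rho,\psi)$ about some point, it is given by $\rho=r(\psi)$ with a $2\pi$-periodic Lipschitz function $r:\mathbb{R}\to(0,R_K)$.
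\end{definition}

The region containing the center has area $\int_0^{2\pi}\Phi(r)\,d\psi$.
On a polar graph, let $\beta$ be the angle from the radial direction to $e$.
The polar frame rotates at the rate $c(r)$, so \eqref{eq:bike} reads
\begin{equation}\label{eq:beta}
\beta'=\mu s(r)\cos\beta-c(r)-\mu r'\sin\beta .
\end{equation}
This is the equation for the argument of a solution $v=|v|(\cos\frac\beta2,\sin\frac\beta2)$ of
\[
2v_1'=\mu r'v_1+(\mu s(r)+c(r))v_2,\qquad 2v_2'=(\mu s(r)-c(r))v_1-\mu r'v_2,
\]
and such a solution satisfies
\begin{equation}\label{eq:norm}
(\log|v|^2)'=\mu\,(r'\cos\beta+s(r)\sin\beta)=\mu\langle\gamma',e\rangle .
\end{equation}

The substitution $q=e^{-\mu r/2}v_1$, $p=e^{\mu r/2}v_2$ eliminates $r'$ and gives
\begin{equation}\label{eq:qp}
2q'=a(r)p,\quad 2p'=b(r)q,\qquad a:=(\mu s+c)e^{-\mu x},\quad b:=(\mu s-c)e^{\mu x},
\end{equation}
where $a$ and $b$ are functions of $x\in[0,R_K)$.
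They satisfy
\begin{equation}\label{eq:ab}
a(0)=1,\quad b(0)=-1,\quad a'=-\nu se^{-\mu x},\quad b'=\nu se^{\mu x}.
\end{equation}
Let $\delta/2$ be the argument of $(q,p)$.
Thus $\tan\frac\delta2=e^{\mu r}\tan\frac\beta2$, and we choose the branch for which $\delta=\beta$ at multiples of $\pi$.
Then $\delta$ is of class $C^1$ and
\begin{equation}\label{eq:delta}
\delta'=b(r)\cos^2\tfrac\delta2-a(r)\sin^2\tfrac\delta2>-1,
\end{equation}
where the inequality follows from \eqref{eq:ab}.

\begin{lemma}\label{lem:crit}
Let $\gamma$ be star-shaped.
Suppose that $\beta(\psi+2\pi)-\beta(\psi)$ is positive at some $\psi$ for one solution of \eqref{eq:beta}, and negative at some $\psi$ for another.
Then the monodromy is hyperbolic.
\end{lemma}

\begin{proof}
By uniqueness of solutions, the sign of this difference does not depend on $\psi$.
Let $F(\beta(0)):=\beta(2\pi)$.
The continuous $2\pi$-periodic function $F-\mathrm{id}$ changes sign, so it is not constant and has at least two zeros in a period.
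Hence the monodromy has two fixed points and is not the identity.
Being a M\"obius transformation, it has no others.
\end{proof}

\section{The area inequality in a sector}\label{sec:sector}

We consider an open arc joining the two sides of a sector of angle $\theta$, with endpoints at arbitrary distances from the vertex.
The bicycle starts in the radial direction.
The next theorem bounds the area when the bicycle turns no further than the radius does.

\begin{theorem}\label{thm:sector}
Let $\theta\in(0,\pi]$, let $r:[0,\theta]\to(0,R_K)$ be Lipschitz, and let $\delta$ solve \eqref{eq:delta} with $\delta(0)=0$.
If $\delta(\theta)\le0$, then
\begin{equation}\label{eq:sector}
\int_0^\theta\Phi(r)\,d\psi\le\theta\,\Phi(\ell).
\end{equation}
If equality holds, then $\delta(\theta)=0$ and the rear end stays at rest.
\end{theorem}

\begin{proof}
\emph{Step 1: A pointwise bound.}
For $k\ge0$ and $\alpha\in[-\pi,\pi]$ define
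\begin{equation}\label{eq:H}
\begin{aligned}
f(x;k,\alpha)&:=\nu\Phi(x)+k\bigl(a(x)\sin^2\tfrac\alpha2-b(x)\cos^2\tfrac\alpha2\bigr),\\
H(k,\alpha)&:=\sup_{0\le x<R_K}f(x;k,\alpha).
\end{aligned}
\end{equation}
The function $H$ is convex and lower semicontinuous in $k$, and even in $\alpha$.
It is nondecreasing in $|\alpha|$, because $a+b\ge0$ by \eqref{eq:ab}.
It is finite for $k>0$ and $|\alpha|<\pi$, since then $\partial_xf<0$ for large $x$ if $K\le0$.
Taking $x=0$ gives $H\ge k$.
Taking $x=\ell$, where $b=0$ and $a>0$, gives $H\ge E_0$.

By \eqref{eq:delta}, the function $\psi+\delta(\psi)$ increases strictly from $0$ to a value at most $\pi$.
Hence $m:=\max|\delta|<\pi$.
Again by \eqref{eq:delta},
\begin{equation}\label{eq:point}
\nu\Phi(r(\psi))\le H(k,\delta(\psi))+k\,\delta'(\psi)\qquad\text{for all }k\ge0.
\end{equation}

\emph{Step 2: Choice of the multiplier $k$.}
Let $E:=\min_{k\ge0}H(k,m)\in[E_0,\infty)$.
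For $|\alpha|\le m$, the set $\{k\ge0\mid H(k,\alpha)\le E\}$ is a nonempty compact interval $[k_-(\alpha),k_+(\alpha)]$.
The functions $k_\pm$ are bounded, even, and monotone in $|\alpha|$.
Their primitives $G_\pm(\alpha):=\int_0^\alpha k_\pm$ are odd and nondecreasing.

For $E'\ge E_0$, the sublevel set
\[
\Sigma_{E'}:=\{(k,\alpha)\in[0,\infty)\times[0,\pi]\mid H(k,\alpha)\le E'\}
\]
has Lebesgue measure at least $\pi(E'-E_0)$ by Lemma \ref{lem:area}.
If $E'<E$, then $\Sigma_{E'}$ lies in $\Sigma_E\cap\{\alpha<m\}$, by the monotonicity of $H$ in $\alpha$.
Letting $E'\uparrow E$, we obtain
\begin{equation}\label{eq:gap}
G_+(m)-G_-(m)\ge\pi(E-E_0).
\end{equation}
This is trivially true also when $E=E_0$.

Take $\psi_*$ with $|\delta(\psi_*)|=m$.
If $\delta(\psi_*)=m$, choose $k=k_-(\delta)$ on $[0,\psi_*]$ and $k=k_+(\delta)$ on $[\psi_*,\theta]$.
Then
\[
\int_0^\theta k\delta'\,d\psi=G_-(m)-G_+(m)+G_+(\delta(\theta)).
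\]
If $\delta(\psi_*)=-m$, choose $k_+(\delta)$ first and $k_-(\delta)$ afterwards.
The same formula then holds with last term $G_-(\delta(\theta))$.
In both cases the last term is nonpositive, and $H(k,\delta)\le E$ on $[0,\theta]$.
Integrating \eqref{eq:point} and using \eqref{eq:gap} and $\theta\le\pi$, we find
\[
\nu\int_0^\theta\Phi(r)\,d\psi\le\theta E-\pi(E-E_0)\le\theta E_0 .
\]
This is \eqref{eq:sector}.

\emph{Step 3: The equality case.}
Suppose that equality holds.
Then $\delta(\theta)=0$, since otherwise a slightly larger $r$ would violate \eqref{eq:sector}.
If $|v|$ were not constant, there would be a Lipschitz function $\eta$ with
\[
\int_0^\theta s(r)\eta\,d\psi>0,\qquad \int_0^\theta s(r)|v|^2\eta\,d\psi<0 .
\]
By Lemma \ref{lem:var}, for small $\varepsilon>0$ the arc $r+\varepsilon\eta$ would have $\delta(\theta)<0$ and larger area, again violating \eqref{eq:sector}.
So $|v|$ is constant.
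By \eqref{eq:norm}, $\langle\gamma',e\rangle=0$ almost everywhere, and the rear end does not move.
\end{proof}

\begin{remark}
Theorem \ref{thm:sector} plays the role of the isoperimetric inequality for open arcs in \cite[Theorem 3.1]{MO}, and Step 3 is a multiplier argument as in that paper.
The existence of an extremal is harder to use here.
The hypothesis gives no bound on length, so a maximizing sequence of arcs may oscillate ever faster.
Steps 1 and 2 avoid this issue by a Hamilton--Jacobi type comparison, in which $\Sigma_E$ is the region enclosed by an orbit of $H$.
\end{remark}

We return to closed curves.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $\gamma$ is not a circle of radius $\ell$.
By the intermediate value theorem, we may choose the origin of $\psi$ so that the ranges $[0,\pi]$ and $[\pi,2\pi]$ carry equal areas.
Each of these areas is at least $\pi\Phi(\ell)$.

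Let $\delta_1$ and $\delta_2$ solve \eqref{eq:delta} with $\delta_1(0)=0$ and $\delta_2(\pi)=0$.
Theorem \ref{thm:sector} gives $\delta_1(\pi)\ge0$ and $\delta_2(2\pi)\ge0$.
In each case, equality forces the rear end to rest on the corresponding half.
Since solutions do not cross,
\[
\delta_1(2\pi)\ge\delta_2(2\pi)\ge0 .
\]
If $\delta_1(2\pi)=0$, then $\delta_1=\delta_2$, the rear end rests throughout, and $\gamma$ is a circle of radius $\ell$.
Hence $\delta_1(2\pi)>0$, and the corresponding solution of \eqref{eq:beta} satisfies $\beta(2\pi)>\beta(0)$.

By Lemma \ref{lem:crit}, it remains to find a solution that decreases over a period.
If $K\le0$, then $a>0$, so $\delta'<0$ whenever $\delta=\pi$.
The solution starting at $\pi$ therefore has this property.
If $K=1$, then $\beta$ solves \eqref{eq:beta} for $r$ if and only if $\pi-\beta$ solves it for $\pi-r$.
The graph of $\pi-r$ is a mirror image of $\gamma$, and $\int_0^{2\pi}\Phi(\pi-r)\,d\psi$ is the area of the other region bounded by $\gamma$.
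The first part of the proof, applied to $\pi-r$, supplies the required solution.
\end{proof}

\section{Planar curves that are not star-shaped}\label{sec:plane}

Here $K=0$ and $\mu=1/\ell$.
Write $z=x+iy$ for the front end, and $e=u^2/|u|^2$ with $u=u_1+iu_2\ne0$.
Then \eqref{eq:bike} is induced by the real-linear system (cf.\ \cite{Foote})
\begin{equation}\label{eq:spin}
2\,du=\mu\,\bar u\,dz .
\end{equation}
Its transport around a closed curve is a matrix in $SL_2(\mathbb{R})$, whose trace we denote by $\tau$.
The monodromy is hyperbolic if $|\tau|>2$ and elliptic if $|\tau|<2$.
Moreover, $\tau=2$ (resp.\ $\tau=-2$) if and only if \eqref{eq:spin} has a nonzero periodic (resp.\ antiperiodic) solution.

\subsection{Convexity in one direction}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
By scaling, let $\ell=1$.
In the variables $q=e^{-y/2}(u_1+u_2)$ and $p=e^{y/2}(u_1-u_2)$, the system \eqref{eq:spin} becomes
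\[
2\,dq=e^{-y}p\,dx,\qquad 2\,dp=e^{y}q\,dx .
\]
Vertical segments act trivially.
The transport from $x_0$ to $x_1$ along the graph of $y_\pm$ is a matrix
$\left(\begin{smallmatrix}A_\pm&B_\pm\\ C_\pm&D_\pm\end{smallmatrix}\right)$
with positive entries, and
\[
\tau=D_+A_-+A_+D_--B_+C_--C_+B_- .
\]
Replacing $y_+$ by $y_++t$ with $t\ge0$ increases the area, multiplies $B_+$ by $e^{-t}$, and multiplies $C_+$ by $e^t$.
Thus $\tau\to-\infty$ as $t\to\infty$.
By continuity, it suffices to show that $\tau\ne-2$ whenever the area $\mathcal{A}$ exceeds $\pi$.

Suppose that $\tau=-2$.
Then there are nonzero solutions $(q_\pm,p_\pm)$ along the two graphs, which are opposite at $x_0$ and equal at $x_1$.
From now on let $q:=q_+$ and $p:=p_-$, and put
\[
J:=e^{y_+}(4q'^2+q^2)+e^{-y_-}(4p'^2+p^2)=2(q_+p_++q_-p_-)' .
\]
The endpoint conditions give
\begin{equation}\label{eq:J}
\int_{x_0}^{x_1}J\,dx=4qp(x_1)+4qp(x_0).
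\end{equation}

Let $w:=(y_+-y_-)/2$, and define $\sigma$, $\omega$ and $\kappa$ on $[x_0,x_1]$ by
\[
\int_{-1}^{\sigma(x)}\sqrt{1-t^2}\,dt=\frac\pi{\mathcal{A}}\int_{x_0}^xw,\qquad
\omega:=\sqrt{1-\sigma^2},\qquad \kappa:=\frac{\sigma e^\omega}{1+\omega}.
\]
Since $d\kappa/d\sigma=\omega e^\omega/(1+\omega)$, the function $\kappa$ increases from $-1$ to $1$, and
\[
\kappa'=\frac\pi{\mathcal{A}}\,\frac{we^\omega}{1+\omega}.
\]
For $t\ge-\omega$ we have $(\sinh t-t)+\omega(\cosh t-1)\ge0$.
This is clear for $t\ge0$, and for $t<0$ the left-hand side is at least $|t|\cosh t-\sinh|t|$.
Taking $t=w-\omega$, we get in $(x_0,x_1)$
\begin{equation}\label{eq:kappa}
e^w-\kappa^2e^{-w}=\frac{2e^\omega}{1+\omega}(\sinh t+\omega\cosh t)\ge\frac{2we^\omega}{1+\omega}>2\kappa'.
\end{equation}
Completing squares gives
\begin{align*}
J-4(\kappa qp)'={}&e^{y_+}(2q'-\kappa e^{-y_+}p)^2+e^{-y_-}(2p'-\kappa e^{y_-}q)^2\\
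&+(e^{y_+}-\kappa^2e^{y_-})q^2+(e^{-y_-}-\kappa^2e^{-y_+})p^2-4\kappa'qp .
\end{align*}
The quadratic form on the second line has positive diagonal entries and determinant $(e^w-\kappa^2e^{-w})^2-(2\kappa')^2$.
It is therefore positive definite by \eqref{eq:kappa}.
By \eqref{eq:J}, the left-hand side has integral zero, so $q\equiv0$.
Then $p_+=2e^{y_+}q'\equiv0$ as well, which is a contradiction.
\end{proof}

\subsection{Conformal radius and capacity}

For a $C^\infty$ Jordan curve, the interior and exterior Riemann maps extend smoothly to the boundary.
Also, by the Plemelj formula, every smooth function on the curve is the sum of a function holomorphic inside and a function holomorphic outside and vanishing at $\infty$, both smooth up to the boundary.
See \cite{Bell} for these classical facts.

\begin{proof}[Proof of Theorem \ref{thm:conf}]
Orient $\partial\Omega$ counterclockwise and regard $\tau$ as a continuous function of $\mu\ge0$, with $\tau(0)=2$.

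\emph{Step 1: Large $\mu$.}
We recall the trapping argument of \cite{FLT}.
In arclength, the angle $\alpha$ from $e$ to the tangent satisfies $\alpha'=\varkappa-\mu\sin\alpha$, where $\varkappa$ is the curvature.
If $\mu>\max|\varkappa|$, the interval $[-\pi/2,\pi/2]$ is mapped into its interior, and so there is a periodic solution with $\cos\alpha>0$.
Along it $e$ makes one full turn and $(\log|u|^2)'=\mu\cos\alpha>0$.
The transport thus has an eigenvalue less than $-1$, and $\tau<-2$.

\emph{Step 2: A quadratic form.}
For smooth functions $U,V$ along $\partial\Omega$, both periodic or both antiperiodic, set
\[
Q(U,V):=\operatorname{Im}\oint\Bigl(V\,d\bar U-\frac\mu2\,UV\,dz\Bigr),\qquad Q(U):=Q(U,U).
\]
This real bilinear form is symmetric, by integration by parts.
If $u$ solves \eqref{eq:spin} and $U=\bar u$, then $Q(U,\cdot)=0$.
Testing with $V_1-V_2$ shows that
\begin{equation}\label{eq:split}
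U=V_1+V_2\quad\Longrightarrow\quad Q(V_1)=Q(V_2).
\end{equation}
If $V=\sum_jc_j\zeta^j$ in any positively oriented parametrization by $|\zeta|=1$, where $j$ runs over $\mathbb{Z}$ or $\mathbb{Z}+\frac12$, then
\begin{equation}\label{eq:fourier}
\operatorname{Im}\oint V\,d\bar V=-2\pi\sum_j j|c_j|^2 .
\end{equation}

\emph{Step 3: Periodic solutions.}
Let $\mu>0$ and let $u$ be periodic.
Split $U=V_1+V_2$ by the Plemelj formula, with $V_1$ holomorphic inside.
Then $\oint V_1^2\,dz=\oint V_2^2\,dz=0$.
Applying \eqref{eq:fourier} with the interior and the exterior Riemann map, respectively, gives $Q(V_1)\le0\le Q(V_2)$.
By \eqref{eq:split} both vanish, so $V_1$ is constant and $V_2=0$.
Then \eqref{eq:spin} forces $u=0$.
Hence $\tau\ne2$ for $\mu>0$, and Step 1 implies that $\tau<2$ for all $\mu>0$.

\emph{Step 4: Antiperiodic solutions.}
Let $R:=\operatorname{rad}\Omega$ and $C:=\operatorname{cap}\Omega$.
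After a translation, the Riemann maps have the form $z=R\zeta+O(\zeta^2)$ and $z=C\zeta+O(1)$.
Let $u$ be antiperiodic.
Then $z^{1/2}U=W_1+W_2$, where $W_1$ is holomorphic inside and $W_2$ is holomorphic outside and bounded.
We are free to move any constant from $W_2$ to $W_1$.

Put $V_i:=z^{-1/2}W_i$, $m_1:=W_1(0)$ and $m_2:=W_2(\infty)$.
By the residue theorem, $\oint V_i^2\,dz=2\pi\sqrt{-1}\,m_i^2$.
In the interior parameter, $V_1$ equals $R^{-1/2}m_1\zeta^{-1/2}$ plus positive powers of $\zeta$.
In the exterior parameter, $V_2$ equals $C^{-1/2}m_2\zeta^{-1/2}$ plus lower powers.
Therefore \eqref{eq:fourier} gives
\[
Q(V_1)\le\pi\Bigl(\frac{|m_1|^2}R-\mu\operatorname{Re}m_1^2\Bigr),\qquad
Q(V_2)\ge\pi\Bigl(\frac{|m_2|^2}C-\mu\operatorname{Re}m_2^2\Bigr),
\]
with equality only if the remaining powers are absent.

If $\mu C<1$, choose the constant so that $m_1=0$.
If $\mu R>1$, choose it so that $m_1$ is real and $m_2$ is imaginary.
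In both cases $Q(V_1)<0$ unless $V_1=0$, and $Q(V_2)>0$ unless $V_2=0$.
By \eqref{eq:split}, $u=0$.
So $\tau\ne-2$ for $\mu<1/C$ and for $\mu>1/R$.
Continuity now yields $-2<\tau<2$ for $0<\mu<1/C$, and $\tau<-2$ for $\mu>1/R$.
\end{proof}

\appendix

\section{Area of the sublevel sets}

We prove the estimate used in Step 2 of the proof of Theorem \ref{thm:sector}.
The functions $f$ and $H$ are those of \eqref{eq:H}.

\begin{lemma}\label{lem:area}
For every $E\ge E_0$ we have $|\Sigma_E|\ge\pi(E-E_0)$.
\end{lemma}

\begin{proof}
\emph{Step 1: New coordinates.}
Let $k>0$ and $0<\alpha<\pi$.
By \eqref{eq:ab}, $f(0)=k$ and
\[
\partial_xf=\nu s(x)(1-X(x)),\qquad X(x):=k\bigl(e^{\mu x}\cos^2\tfrac\alpha2+e^{-\mu x}\sin^2\tfrac\alpha2\bigr).
\]
The function $X$ is strictly convex and tends to $\infty$ at both ends of $\mathbb{R}$.
If $X\ge1$ on $(0,\infty)$, then $H=k$.
Otherwise the equation $X=1$ has a larger root $\rho>0$, and
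\begin{equation}\label{eq:Hmax}
H=\max\{k,\ f(\min\{\rho,R_K\})\}.
\end{equation}
In this case $X'(\rho)=\mu\omega$ for some $\omega\in(0,1)$, so that
\[
k\cos^2\tfrac\alpha2=\tfrac12(1+\omega)e^{-\mu\rho},\qquad k\sin^2\tfrac\alpha2=\tfrac12(1-\omega)e^{\mu\rho}.
\]
Put $w:=\sqrt{1-\omega^2}$.
These formulas give a smooth bijection from $(\rho,w)\in(0,\infty)\times(0,1)$ onto the set of $(k,\alpha)$ in the second case.
For fixed $w$ they yield
\[
k=g(\rho):=\cosh\mu\rho-\omega\sinh\mu\rho,\qquad k\sin\alpha=w,\qquad k\cos\alpha=-g'(\rho)/\mu .
\]
Comparing $dk\wedge dw=g'\,d\rho\wedge dw$ with $dk\wedge dw=k\cos\alpha\,dk\wedge d\alpha$, we obtain the area element
\begin{equation}\label{eq:jac}
dk\,d\alpha=\mu\,d\rho\,dw .
\end{equation}

Let $h(\rho):=f(\min\{\rho,R_K\})$, so that $H=\max\{g,h\}$ by \eqref{eq:Hmax}.
Substitution into \eqref{eq:H} gives
\[
h(\rho)=
\begin{cases}
1+\mu^2\Phi(\rho)-\mu\omega s(\rho)&\text{if }\rho<R_K,\\
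2\nu-g(\rho-\pi)&\text{if }K=1\text{ and }\rho\ge\pi,
\end{cases}
\]
and $h$ is continuous.
We have $g(0)=h(0)=1$ and $g'(0)=h'(0)=-\mu\omega$.
Also $g''=\mu^2g$ on $(0,\infty)$, and $h''=\mu^2-K(h-1)$ on $(0,R_K)$.
On these intervals it follows that
\begin{equation}\label{eq:first}
g'^2=\mu^2(g^2-w^2),\qquad h'^2=\mu^2(P(h)-w^2),\qquad P(y):=y^2-\frac\nu{\mu^2}(y-1)^2 .
\end{equation}
The polynomial $P$ increases on $[E_0,1]$ from $P(E_0)=0$ to $P(1)=1$.

On $(0,R_K)$, the derivative $h'=\mu(\mu s-\omega c)$ changes sign exactly once.
Thus $h$ decreases to a minimum and then increases, crossing the value $1$ at a unique $\rho_1\in(0,R_K)$.
By \eqref{eq:first}, the minimum is the root of $P=w^2$ in $(E_0,1)$.
On $[0,\rho_1]$ we have
\[
(h-g)''-\mu^2(h-g)=\nu(1-h)\ge0,
\]
and $h-g$ has zero initial data.
Hence $g\le h$ on $[0,\rho_1]$.
In particular, the positive root $\rho_2$ of $g=1$ satisfies $\rho_2\ge\rho_1$.

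\emph{Step 2: The case $E\le1$.}
Every $(\rho,w)$ with $\rho\le\rho_1$ and $h(\rho)\le E$ corresponds to a point of $\Sigma_E$, because $H=h$ there.
Take $y=h(\rho)$ as the variable on each of the two monotone branches of $h$.
By \eqref{eq:jac}, \eqref{eq:first} and Fubini's theorem, these points have total measure
\begin{equation}\label{eq:period}
\int_{E_0}^E\int_0^{\sqrt{P(y)}}\frac{2\,dw}{\sqrt{P(y)-w^2}}\,dy=\pi(E-E_0).
\end{equation}

\emph{Step 3: The case $E>1$.}
Taking $E=1$ in \eqref{eq:period} gives $\mu\int_0^1\rho_1\,dw=\pi(1-E_0)$.
The points with $\rho\le\rho_2$ are mapped into $[0,1]\times[0,\pi]$, so $\mu\int_0^1\rho_2\,dw\le\pi$.
Therefore
\begin{equation}\label{eq:diff}
\mu\int_0^1(\rho_2-\rho_1)\,dw\le\pi E_0 .
\end{equation}

We claim that $h'\le\mu\sqrt{h^2-w^2}$ wherever $h\ge1$.
For $\rho<R_K$ this follows from \eqref{eq:first}, since $P(y)\le y^2$.
For $K=1$ and $\rho>\pi$ it follows from $h'=-g'(\rho-\pi)\le-g'(0)=\mu\sqrt{1-w^2}$.
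On the other hand, $g'=\mu\sqrt{g^2-w^2}$ on $[\rho_2,\infty)$.
As $h(\rho_1)=g(\rho_2)=1$, comparison gives
\[
h(\rho_1+t)\le g(\rho_2+t)\qquad\text{for all }t\ge0 .
\]
Choose $t>0$ with $g(\rho_2+t)=E$.
Then $\{\rho\mid g(\rho)\le E<h(\rho)\}$ is contained in $[\rho_1+t,\rho_2+t]$.

Up to a null set, the points of $[0,E]\times[0,\pi]$ outside $\Sigma_E$ are exactly those with $g\le E<h$.
By \eqref{eq:jac} and \eqref{eq:diff}, they have measure at most $\pi E_0$.
Hence $|\Sigma_E|\ge\pi E-\pi E_0$.
\end{proof}

\section{First variation}

\begin{lemma}\label{lem:var}
Let $r:[0,\theta]\to(0,R_K)$ and $\eta:[0,\theta]\to\mathbb{R}$ be Lipschitz.
Let $(q_\varepsilon,p_\varepsilon)$ solve \eqref{eq:qp} for $r+\varepsilon\eta$ with initial value $(1,0)$, and let $\delta_\varepsilon/2$ be its argument.
Write $(q,p)$ and $v$ for the solutions at $\varepsilon=0$.
Then
\[
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\delta_\varepsilon(\theta)=\frac{\nu}{q(\theta)^2+p(\theta)^2}\int_0^\theta s(r)|v|^2\eta\,d\psi .
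\]
\end{lemma}

\begin{proof}
Let a dot denote the $\varepsilon$-derivative at $0$.
Then $(q^2+p^2)\dot\delta=2(q\dot p-p\dot q)$, which vanishes at $\psi=0$.
By \eqref{eq:qp} and \eqref{eq:ab},
\[
2(q\dot p-p\dot q)'=(b'(r)q^2-a'(r)p^2)\eta=\nu s(r)(e^{\mu r}q^2+e^{-\mu r}p^2)\eta=\nu s(r)|v|^2\eta .
\]
Integration over $[0,\theta]$ gives the formula.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bell} S.~R. Bell, \emph{The Cauchy Transform, Potential Theory and Conformal Mapping}, 2nd ed., CRC Press, 2016.

\bibitem{BHT} G.~Bor, L.~Hern\'andez-Lamoneda and S.~Tabachnikov, \emph{Bicycle tracks with hyperbolic monodromy -- results and conjectures}, arXiv:2412.18676.

\bibitem{Foote} R.~L. Foote, \emph{Geometry of the Prytz planimeter}, Rep. Math. Phys. \textbf{42} (1998), 249--271.

\bibitem{FLT} R.~L. Foote, M.~Levi and S.~Tabachnikov, \emph{Tractrices, bicycle tire tracks, hatchet planimeters, and a 100-year-old conjecture}, Amer. Math. Monthly \textbf{120} (2013), 199--216.

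\bibitem{HPZ} S.~Howe, M.~Pancia and V.~Zakharevich, \emph{Isoperimetric inequalities for wave fronts and a generalization of Menzin's conjecture for bicycle monodromy on surfaces of constant curvature}, Adv. Geom. \textbf{11} (2011), 273--292.

\bibitem{LT} M.~Levi and S.~Tabachnikov, \emph{On bicycle tire tracks geometry, hatchet planimeter, Menzin's conjecture, and oscillation of unicycle tracks}, Experiment. Math. \textbf{18} (2009), 173--186.

\bibitem{LWZZ} D.~Li, Q.~Wei, M.~Zhang and Z.~Zhou, \emph{Rotation numbers and geometric invariants in bicycle dynamics}, arXiv:2511.06031.

\bibitem{Menzin} A.~L. Menzin, \emph{The tractigraph, an improved form of hatchet planimeter}, Engineering News \textbf{56} (1906), 131--132.

\bibitem{MO} T.~Miura and S.~Okabe, \emph{On the isoperimetric inequality and surface diffusion flow for multiply winding curves}, Arch. Ration. Mech. Anal. \textbf{239} (2021), 1111--1129.

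\end{thebibliography}

\end{document}
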